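# Topological pump and bulk-edge correspondence without a spectral gap in extended Bose-Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a topological pump with open boundaries, the center of mass (CoM) of the grand canonical ground state jumps when an edge gains or loses a particle. Numerical work on the extended Bose-Hubbard model (EBHM) indicates that these jumps add up to minus the many-body Chern number. We prove this bulk-edge correspondence and show that it needs no spectral gap. It is enough that the cycle stays on a density plateau with a unique bulk ground state. The polarization then has an integer winding number $C$, which is the Chern number whenever the bulk is gapped. Each edge carries continuous many-body levels that shift by $C$ places per cycle, and the CoM jumps sum to $-C$. The proof covers every commensurate filling, arbitrary edge terms, dipolar interactions and unbounded boson occupation. We also construct a pump with $C=1$ that obeys the correspondence although no symmetric deformation can make it gapped.

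## I. Introduction

The topological charge pump is a basic example of a quantized bulk response. When a gapped chain is driven slowly around a cycle, the transported charge is a Chern number [1]. Such pumps have been realized with cold atoms [2]. In the EBHM they arise on loops around the transitions between symmetry-protected topological phases [3].

Hatsugai and Fukui found the edge counterpart of the Chern number [4]. In an open chain coupled to a reservoir, the CoM jumps by $\Delta P(t_i)$ when an edge state crosses the chemical potential, and

$$C+\sum_i\Delta P(t_i)=0. \tag{1}$$

Their derivation is for free fermions, where Eq. (1) is closely related to the surface charge theorem [5]. Kuno and Hatsugai confirmed it numerically for two pumps of the EBHM with constrained occupation [6]. There is further numerical evidence for spin and fermion chains [7,8], and there are general physical arguments for gapped systems [9]. Rigorous work has supplied bulk indices for gapped pumps [10], and edge excitations for symmetry-protected gapped chains [11]. We know of no published proof of Eq. (1) for a general interacting pump, even a gapped one.

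Interactions also raise a further question, because the neutral gap can close while the charge gap stays open. This happens in Hubbard pumps [12], one of which has been realized [13], and it has been asked whether a topological classification survives there in the thermodynamic limit [12]. The heating of such pumps was recently analyzed in Ref. [14].

In this work, we prove Eq. (1) from incompressibility and uniqueness of the bulk state alone. We assign a grand potential to each edge and show that it is piecewise linear in the chemical potential. Its slopes are fixed by the bulk polarization modulo one, and its kinks replace the one-particle edge states.

We use two established tools. One is the twist operator [15]; that bounded charge fluctuations can fix its phase without a gap is an idea of Ref. [16]. The other is the recovery map [17], which has been used before to merge quantum states [18].

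Section II specifies the models. Section III collects properties of low-energy states. Section IV states and proves the results on the pump and gives examples, and Sec. V concludes. Technical steps are in the appendices.

## II. Model

Our main example is the EBHM

$$H(t)=\sum_j\Big[J_j(b_j^\dagger b_{j+1}+{\rm h.c.})+\frac U2\tilde n_j^2+v_jn_j\Big]+\sum_{i<j}V_{ij}\tilde n_i\tilde n_j, \tag{2}$$

where $\tilde n_j=n_j-\bar n$. The couplings are continuous and $T$-periodic in $t$, and they repeat in space with a unit cell of $a$ sites. We take $\nu=a\bar n$ to be an integer. The charge $Q_x$ is the particle number of cell $x$ minus $\nu$. Translations always mean translations by cells.

Write $H=\sum_x\sum_{r\ge0}\Phi_{x,r}$, where $\Phi_{x,r}$ is a translate of $\Phi_{0,r}$, acts on cells $x,\dots,x+r$ and conserves the particle number. We treat two classes together.

* **Class I** is Eq. (2) with unbounded occupation, $U>0$, $0\le V_{ij}\le\bar V_{j-i}$ and $\sum_r r\bar V_r<\infty$. This includes dipolar interactions.
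* **Class II** is any such chain with finite-dimensional sites, continuous $T$-periodic terms and $\sum_r r\sup_t\|\Phi_{0,r}\|<\infty$. This includes Eq. (2) with any occupation constraint.

In both classes, the terms with $r$ larger than some fixed $R$ are required to commute with every $Q_x$.

For an interval $\Lambda$, let $H_\Lambda$ be the sum of the terms inside it and $Q_\Lambda$ its charge. The open chain of $M$ cells, or $L=aM$ sites, has the grand canonical Hamiltonian

$$\mathcal H_M(t,\mu)=H_{[1,M]}(t)+h_l(t)+h_r(t)-\mu Q_{[1,M]}, \tag{3}$$

with ground energy $E_M(t,\mu)$. The edge terms $h_l,h_r$ act on the first and last $R$ cells. Each is an arbitrary bounded number-conserving term plus on-site potentials, continuous and $T$-periodic in $t$.

Our assumption is that the cycle stays on a plateau without phase coexistence.

**Assumption (P).** There is an interval $I=[\mu_-,\mu_+]$ with $\mu_-<\mu_+$ such that, for each $t$, one state $\omega_t$ is the only translation-invariant minimizer of the energy per cell of $H(t)-\mu Q$ for all $\mu\in I$. This state is pure and has $\omega_t(Q_x)=0$.

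In class I the minimization is over states with local density matrices and finite $\langle n_j^2\rangle$. In class II, (P) holds whenever the infinite chain has a unique ground state of filling $\nu$ for each $\mu\in I$. Indeed, a unique ground state is pure, and translation-invariant minimizers are ground states [19]. A moving plateau can be absorbed into $v_j(t)$. Nothing is assumed about neutral excitations, the rate of decay of correlations, or the edge spectrum.

In class I, finite-chain ground states satisfy $\langle n_j^3\rangle\le\kappa$ uniformly (Appendix A). We call a state $\sigma$ *admissible* if $\sigma(n_j^3)\le9\kappa$ for all $j$. In class II every state is admissible. From now on all states are admissible, and a state of a finite chain is extended to the infinite chain by a fixed product state.

The admissible states form a convex set $\mathcal S$, which is compact under trace-norm convergence on finite intervals. The terms of Eq. (2) are at most quadratic in the occupations. The third-moment bound therefore makes $\sigma(\Phi_{0,r}(t))$ and $\sigma(h_{l,r}(t))$ uniformly continuous in $(\sigma,t)$, and

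$$K_0=2\sum_r r\,\sup_{\sigma,t}|\sigma(\Phi_{0,r}(t))|<\infty .$$

Spatial averages of open-chain ground states accumulate at a translation-invariant minimizer, so $\omega_t\in\mathcal S$. By compactness and uniqueness, $\omega_t$ is continuous in $t$.

## III. Low-energy states of the bulk

### A. Energy and charge of an interval

We measure energy relative to the bulk state:

$$\mathcal E_\Lambda(\sigma)=\sigma(H_\Lambda-\mu Q_\Lambda)-\omega_t(H_\Lambda). \tag{4}$$

The cut $x$ lies between cells $x$ and $x+1$. We call it *$k$-regular* for $\sigma$ if $\|\sigma-\omega_t\|_1\le1/k$ on the window $(x-k,x+k]$. The symbol $o_k$ denotes errors that vanish as $k\to\infty$, uniformly in the states, the intervals, $t$ and $\mu\in I$.

Suppose that a cut divides $\Lambda$ into $\Lambda'$ and $\Lambda''$. At most $r$ terms of range $r$ cross it, so $|\mathcal E_\Lambda-\mathcal E_{\Lambda'}-\mathcal E_{\Lambda''}|\le K_0$. If the cut is $k$-regular, the short crossing terms nearly take their bulk values and the long ones have a small sum. Hence

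$$\mathcal E_\Lambda=\mathcal E_{\Lambda'}+\mathcal E_{\Lambda''}+o_k. \tag{5}$$

**Lemma 1.** For all $\sigma$, $\Lambda$ and $\mu\in I$, we have $\mathcal E_\Lambda(\sigma)\ge-K_0$. If $\mathcal E_\Lambda(\sigma)\le K$, every subinterval $\Lambda'$ satisfies

$$\mathcal E_{\Lambda'}(\sigma)\le K+4K_0,\qquad g\,|\sigma(Q_{\Lambda'})|\le K+5K_0,$$

where $g$ is the distance from $\mu$ to the nearer end of $I$.

*Proof.* Tile the line with independent copies of $\sigma|_\Lambda$ and average over translations. By (P), the energy per cell of this state is at least that of $\omega_t$. This is the first bound. For the second, split $\Lambda$ into three pieces and apply the first bound to the outer two. For the third, apply the first bound to $\Lambda'$ at $\mu\pm g$. ∎

**Lemma 2.** Fix $K$ and $k$. If $\mathcal E_\Lambda(\sigma)\le K$, the fraction of cuts in $\Lambda$ that are not $k$-regular tends to zero as $|\Lambda|\to\infty$, uniformly in $\sigma$, $t$ and $\mu\in I$.

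*Proof.* Take sequences with $|\Lambda_i|\to\infty$, $t_i\to t$ and $\mu_i\to\mu$. Consider the uniform probability measure on the translates of $\sigma_i$ that move a cut of $\Lambda_i$ to the origin. A subsequence converges to a translation-invariant measure on $\mathcal S$. Its mean has minimal energy per cell, so it equals $\omega_t$. Since $\omega_t$ is pure, the measure is concentrated at $\omega_t$. The claim follows because $\omega_{t_i}\to\omega_t$. ∎

### B. Joining and twisting

Joining two states by a tensor product costs an energy of order one, which would hide a single edge particle. At a regular cut this cost can be removed.

**Lemma 3.** Let the cut $x$ be $k$-regular for $\sigma_1$ and $\sigma_2$. There is a state $\sigma$ that equals $\sigma_1$ to the left of the window and $\sigma_2$ to its right, such that

$$\mathcal E_\Lambda(\sigma)=\mathcal E_{\Lambda\cap(-\infty,x]}(\sigma_1)+\mathcal E_{\Lambda\cap(x,\infty)}(\sigma_2)+o_k \tag{6}$$

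for every interval $\Lambda$ containing the window.

The proof is in Appendix B.

We also need the standard estimate for a slow twist [15]. Let $f_y$ fall linearly from 1 to 0 over $\ell$ cells. Let $H^{(\theta)}$ be obtained by conjugating every term with $\exp(-i\theta\sum_yf_yQ_y)$. Only $O(\ell)$ terms change, all of range at most $R$. By number conservation, each sees only differences of $f$, which are at most $R/\ell$. Differentiating twice in $\theta$ gives

$$\big|\sigma\big(H^{(\theta+\alpha)}+H^{(\theta-\alpha)}-2H^{(\theta)}\big)\big|\le c\,\alpha^2/\ell . \tag{7}$$

Here and below, $c$ denotes constants independent of $\ell$, $M$ and $t$.

## IV. Topological charge pump

### A. Bulk pump

We define the polarization through the local twist operator

$$Z_\ell=\exp\Big(2\pi i\sum_{y=1}^{\ell-1}\frac y\ell\,Q_y\Big). \tag{8}$$

For comparison, take a ring of $M$ cells, keeping the terms with $r<M/2$, and twist one link as $e^{i\theta}b_0^\dagger b_{L-1}+{\rm h.c.}$ If its ground state $\Psi(\theta,t)$ is unique, it has a Chern number. For a smooth cycle this is

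$$C_N=\frac i{2\pi}\int_0^T\!dt\int_0^{2\pi}\!d\theta\,\big(\partial_\theta\langle\Psi|\partial_t\Psi\rangle-\partial_t\langle\Psi|\partial_\theta\Psi\rangle\big). \tag{9}$$

**Theorem 1.** Assume (P).

(i) There is a continuous real function $p$ such that $\omega_t(Z_\ell)\to e^{2\pi ip(t)}$ uniformly in $t$ as $\ell\to\infty$. The integer $C=p(t+T)-p(t)$ is unchanged by continuous deformations of the cycle that preserve (P).

(ii) Suppose also that, for some $\mu\in I$, the untwisted grand canonical rings have a unique ground state and a gap at least $\gamma>0$, for all $t$ and all large $M$. Then $C_N$ is defined and equals $C$ for all large $M$.

A plateau transition of the pump thus requires (P) to fail. A closing of the neutral gap is not enough.

### B. Open boundary case and bulk-edge correspondence

For a ground state $\Psi$ of Eq. (3), the CoM is

$$P_M=\frac1L\sum_{j=0}^{L-1}\Big(j-\frac{L-1}2\Big)\langle\Psi|n_j|\Psi\rangle. \tag{10}$$

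Let $D_x=\frac1a\sum_{i=0}^{a-1}(i-\frac{a-1}2)\,n_{a(x-1)+i}$ be the dipole inside cell $x$. Its bulk value $d(t)=\omega_t(D_x)$ is continuous and periodic. Our main result is the following.

**Theorem 2.** Assume (P). For any edge terms there are continuous *edge levels* $\varepsilon^l_n(t),\varepsilon^r_n(t)\in I$, $n\in\mathbb Z$. They are nondecreasing in $n$, tend to $\mu_\pm$ as $n\to\pm\infty$, and have these properties.

(i) One cycle shifts the levels by $C$ places:

$$\varepsilon^l_{n+C}(t+T)=\varepsilon^l_n(t),\qquad \varepsilon^r_{n-C}(t+T)=\varepsilon^r_n(t). \tag{11}$$

(ii) Let $\mu\in(\mu_-,\mu_+)$ differ from all levels at time $t$, and put $m_{l,r}=\max\{n:\varepsilon_n^{l,r}(t)<\mu\}$. For large $M$, every ground state has exactly $\nu M+m_l+m_r$ particles, and

$$P(t)\equiv\lim_{M\to\infty}P_M=p(t)+d(t)+\tfrac12(m_r-m_l). \tag{12}$$

Both statements are uniform on compact sets of such $(t,\mu)$.

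(iii) Fix $\mu\in(\mu_-,\mu_+)$, and suppose the levels meet it at finitely many times $t_i$ per cycle. Then each $\Delta P(t_i)=P(t_i+0)-P(t_i-0)$ lies in $\frac12\mathbb Z$, and $C+\sum_i\Delta P(t_i)=0$.

Equation (11) is the general form of the correspondence, since it needs no condition on the crossings. For $C\ne0$ it implies that the levels of each edge sweep the whole interior of the plateau.

The levels are also what is measured numerically in Ref. [6]. By (ii), a nondegenerate level inside the plateau is the limit of an addition energy $E_0(N)-E_0(N-1)$, where $E_0(N)$ is the lowest energy with $N$ particles.

The next two subsections prove Theorems 1(i) and 2. Theorem 1(ii) is derived in Appendix C.

### C. Edge grand potential

For a $k$-regular cut $x\ge R+k$, consider the energy to its left,

$$\mathcal L_x(\sigma)=\sigma(h_l)+\mathcal E_{[1,x]}(\sigma). \tag{13}$$

Let $F^{(k)}$ be its infimum over all such pairs $(\sigma,x)$. This is nondecreasing in $k$. It is bounded below by Lemma 1 and above by the choice $\sigma=\omega_t$. We define

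$$F_l(t,\mu)=\lim_{k\to\infty}F^{(k)} .$$

Regularity does not depend on $\mu$, and $\mathcal L_x$ is affine in $\mu$. Hence $F_l$ is concave in $\mu$. The right-edge potential $F_r$ is defined in the same way, and all statements below have mirror versions.

**Lemma 4.**

(a) Every $k$-regular cut $x\ge R+k$ satisfies $\mathcal L_x(\sigma)\ge F_l-o_k$.

(b) There is $x_k$, independent of $t$ and $\mu$, such that some state has a $k$-regular cut $x\in[R+k,x_k]$ with $\mathcal L_x\le F_l+o_k$.

(c) $F_l$ is continuous in $(t,\mu)$.

(d) $E_M-\omega_t(H_{[1,M]})\to F_l+F_r$ uniformly as $M\to\infty$.

*Proof.* (a) Join $\sigma$ to $\omega_t$ at $x$. In the new state, cuts $y$ far to the right are regular to any given order, and $\mathcal L_y=\mathcal L_x(\sigma)+o_k$. This bounds every $F^{(k')}$ from above.

(b) Choose $\sigma$ and a $k$-regular cut $y\ge R+k$ with $\mathcal L_y(\sigma)\le F_l+1/k$. If $y\le x_k$ we are done. Otherwise, for a large enough choice of $x_k$, Lemmas 1 and 2 give a $k$-regular cut $x\in[R+k,x_k-2k]$.

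Join $\sigma$ at $y$ to its translate by $y-x$, so that the segment $(x,y]$ occurs twice. Since $y-x\ge2k$, the cut $2y-x$ is $k$-regular in the new state. Part (a) gives

$$\mathcal L_y(\sigma)+\mathcal E_{(x,y]}(\sigma)\ge F_l-o_k .$$

Thus $\mathcal E_{(x,y]}(\sigma)\ge-o_k$, and Eq. (5) gives $\mathcal L_x(\sigma)\le F_l+o_k$.

(c) Take the pair from (b) at order $2k$ for $(t,\mu)$. Let $(t',\mu')$ lie within a small distance that depends only on $k$. Then the cut is $k$-regular at $t'$, and $\mathcal L_x$ changes by at most $1/k$ because $x\le x_{2k}$. By (a), $F_l(t',\mu')\le F_l(t,\mu)+o_k$. Now exchange the two points.

(d) Comparison with $\omega_t$ bounds $\mathcal E_{[1,M]}$ in a ground state. For large $M$ that state therefore has a $k$-regular cut far from both ends. Equation (5) and part (a) give the lower bound $F_l+F_r-o_k$. For the upper bound, let $M>2x_k+2k$. Join the left state from (b) to $\omega_t$, and join the result to the right state from (b). Finally let $k\to\infty$. ∎

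### D. Edge charge and polarization

Fix $t$ and an interior point $\mu$ at which $F_l(t,\cdot)$ is differentiable, and put $q_l=-\partial_\mu F_l$. We first show that every nearly optimal state has edge charge $q_l$, with no further charge spread through the bulk.

**Lemma 5.** Let $(t_i,\mu_i)\to(t,\mu)$. Let $\sigma_i$ be states of open chains of lengths $M_i$ whose energies at $(t_i,\mu_i)$ exceed the ground energy by amounts tending to zero. For any intervals of cuts $W_i\subset[1,M_i-1]$ with $|W_i|\to\infty$,

$$\frac1{|W_i|}\sum_{y\in W_i}\sigma_i(Q_{[1,y]})\to q_l .$$

*Proof.* Let $y$ be $k$-regular and at least $R+k$ cells from both ends. Equation (5), Lemma 4(d) and Lemma 4(a) for the right edge give

$$\mathcal L_y(\sigma_i)\le F_l(t_i,\mu_i)+o_k+o(1),$$

where $o(1)$ refers to $i\to\infty$. Raising $\mu_i$ by $\delta$ changes $\mathcal L_y$ by $-\delta\,\sigma_i(Q_{[1,y]})$. Lemma 4(a) at $\mu_i+\delta$ therefore gives

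$$\delta\,\sigma_i(Q_{[1,y]})\le F_l(t_i,\mu_i)-F_l(t_i,\mu_i+\delta)+o_k+o(1) \tag{14}$$

for small $\delta$ of either sign. The remaining cuts form a vanishing fraction of $W_i$ by Lemmas 1 and 2, and their contributions are bounded by Lemma 1. Average over $W_i$, then let $i\to\infty$, $k\to\infty$ and $\delta\to\pm0$ in this order. ∎

Lemma 5 concerns only the mean charge. Applying it to superpositions shows that the smoothed charge is sharp, which ties it to the bulk.

**Lemma 6.** If $t_i\to t$ and $\ell_i\to\infty$, then $\omega_{t_i}(Z_{\ell_i})\to e^{-2\pi iq_l}$.

*Proof.* We suppress the index $i$. Choose $M$ so large that a ground state $\Psi$ at $(t_i,\mu)$ has an $\ell$-regular cut $x$ at least $R+\ell$ cells from both ends. Define

$$X=\frac1\ell\sum_{y=x}^{x+\ell-1}Q_{[1,y]}-q_l,\qquad \Psi_\theta=e^{i\theta X}\Psi,\qquad |\theta|\le2\pi .$$

The excitation energies of $\Psi_\theta$ and $\Psi_{-\theta}$ are nonnegative. By Eq. (7), each is at most $c/\ell$.

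Now take $\phi=\Psi+\zeta\Psi_\theta$ with $|\zeta|=1/2$. Its norm lies between $1/2$ and $3/2$. Since $X$ commutes with every $n_j$, the normalized $\phi$ is admissible. Its excitation energy is also at most $c/\ell$, because $\mathcal H_M-E_M$ annihilates $\Psi$.

Lemma 5 gives $\langle\phi|X|\phi\rangle\to0$ for every sequence of angles, and hence uniformly in $\theta$. Taking $\zeta=\pm\frac12,\pm\frac i2$, we find $\langle\Psi|X|\Psi_\theta\rangle\to0$ uniformly. Therefore

$$\langle\Psi|e^{2\pi iX}|\Psi\rangle=1+i\int_0^{2\pi}\!d\theta\,\langle\Psi|X|\Psi_\theta\rangle\to1 .$$

The $Q_y$ have integer spectra, so $e^{-2\pi iX}$ is $e^{2\pi iq_l}$ times the translate of $Z_\ell$ by $x$. That translate lies in the window of the $\ell$-regular cut. Its expectation is thus within $1/\ell$ of $\omega_{t_i}(Z_\ell)$. ∎

*Proof of Theorem 1(i).* By concavity, a suitable $\mu$ exists for every $t$. Lemma 6 shows that $\omega_t(Z_\ell)$ has a limit of modulus one. The same limit is reached along any $t_i\to t$, so it is continuous in $t$ and the convergence is uniform. We write it as $e^{2\pi ip(t)}$ with $p$ continuous.

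The lemmas use only compactness of the parameter space. They therefore also give continuity in a deformation parameter, which keeps $C$ fixed. ∎

*Proof of Theorem 2.* Put $q_r=-\partial_\mu F_r$. Lemma 6 and its mirror version give

$$q_l\in-p(t)+\mathbb Z,\qquad q_r\in p(t)+\mathbb Z \tag{15}$$

wherever the derivatives exist. Thus $m_l=q_l+p$ and $m_r=q_r-p$ are nondecreasing integer step functions of $\mu$. Define

$$\varepsilon_n^{l,r}(t)=\inf\{\mu\in(\mu_-,\mu_+):m_{l,r}(t,\mu)\ge n\},$$

with the value $\mu_+$ if the set is empty. The levels inside the plateau are exactly the kinks of $F_{l,r}$, and $m_{l,r}$ agree with the integers in the theorem.

Let $(t,\mu)$ be a point without a kink. By concavity and Lemma 4(c), the one-sided $\mu$-derivatives at nearby points converge to the derivative at $(t,\mu)$. Since $p$ is continuous, the integers $m_{l,r}$ are locally constant there. Choosing such values of $\mu$ just above and below a level shows that the level is continuous in $t$.

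The functions $F_{l,r}$ are $T$-periodic, while $p$ increases by $C$. Hence

$$m_l(t+T)=m_l(t)+C,\qquad m_r(t+T)=m_r(t)-C, \tag{16}$$

which is part (i).

For (ii), summation by parts gives

$$P_M=\frac1{2M}\sum_{y=1}^{M-1}\big\langle Q_{(y,M]}-Q_{[1,y]}\big\rangle+\frac1M\sum_{x=1}^M\langle D_x\rangle .$$

The first term tends to $(q_r-q_l)/2$ by Lemma 5, and the second to $d(t)$ by Lemma 2. This is Eq. (12). Likewise, $\langle Q_{[1,M]}\rangle\to q_l+q_r=m_l+m_r$. The ground space is spanned by states of definite particle number, so equality holds for large $M$. Uniformity follows because Lemma 5 allows $(t_i,\mu_i)$ to vary.

For (iii), the only discontinuous term in Eq. (12) is $(m_r-m_l)/2$. By Eq. (16), its jumps over one cycle sum to $-C$. ∎

### E. Pumps with and without a gap

We now verify (P) in explicit cases. As in Ref. [6], $a=2$, and the subscripts 1 and 2 label links $(j,j+1)$ with even and odd $j$.

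**Any filling.** Consider the special case of Eq. (2)

$$H=\sum_j\Big[J_j(b_j^\dagger b_{j+1}+{\rm h.c.})+\big(1+(-1)^j\Delta\big)n_j+\tfrac12V_jy_j^2\Big], \tag{17}$$

where $y_j=\tilde n_j+\tilde n_{j+1}$ is an integer. With $u>0$ and $0\le s\le\pi$, run four stages:

1. $(J_1,J_2,\Delta)=(\sin s,0,-\cos s)$ at $(V_1,V_2)=(u,0)$.
2. Move $(V_1,V_2)$ linearly to $(0,u)$.
3. $(J_1,J_2,\Delta)=(0,\sin s,\cos s)$.
4. Move $(V_1,V_2)$ back to $(u,0)$.

The one-body part is nonnegative, and the rest of $H-\mu Q$ is $\sum_jV_j(y_j^2/2-\mu y_j/u)$. For $|\mu|<u/2$ all terms are nonnegative. They vanish together only when each active dimer holds $\nu$ bosons in its zero-energy orbital, so (P) holds.

In stage 3, the numbers of bosons that have crossed different cuts are independent, with mean $\nu\sin^2(s/2)$. The law of large numbers gives $p=\nu\sin^2(s/2)$. In the other stages all $Q_x$ vanish and $p$ is constant. Thus $C=\nu=2\bar n$.

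**An Ising critical point.** Take hard-core bosons with $\nu=1$. At $s=\pi/2$ in stage 1, raise $V_2$ from 0 to 4 and lower it again.

Measure each $Q_x$, and replace every charged cell by one boson in the zero-energy orbital. Each replacement gains at least $u/2-|\mu|$ and costs at most $V_2/2$. For $u>V_2+2|\mu|$, minimizers therefore have one boson per cell. On that subspace $H$ is, up to a constant, the Ising chain

$$\sum_x\Big(\sigma^x_x-\frac{V_2}4\sigma^z_x\sigma^z_{x+1}\Big).$$

Its ground state is unique for $V_2\le4$ [20], and its gap closes at $V_2=4$ [21]. Theorem 2 thus applies to an EBHM cycle on which the bulk gap vanishes.

This example also shows that uniqueness cannot be dropped from (P). For $V_2>4$ and large $u$, the plateau persists but two density waves coexist. By the known spontaneous magnetization [20,21], sweeping $\Delta$ through zero makes $P$ jump by $\frac12(1-16/V_2^2)^{1/8}$. This is not in $\frac12\mathbb Z$.

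**A pump that cannot be gapped.** The last example is a solvable analogue of the Hubbard pump of Refs. [12,13]. Take two species of hard-core bosons with $\nu=2$, let $S_j^+=b^\dagger_{j\uparrow}b_{j\downarrow}$, and set

$$H_s=u\sum_j(n_j-1)^2-\sum_jJ_j(S_j^+S_{j+1}^-+{\rm h.c.}),\qquad (J_1,J_2)=(1-s,s). \tag{18}$$

For $|\mu|<u$ and $0\le s\le1$ this satisfies (P), with one boson on every site (Appendix D). At $s=1/2$ it is the gapless XX chain.

At $s=0$ and $s=1$, the ground state is a product of dimers $(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$. On each dimer, rotate this vector continuously into the state with both bosons on the even site, and conjugate the Hamiltonian by the rotation. The two resulting Hamiltonians have the same unique ground state. Linear interpolation between them closes the cycle and preserves (P).

Only the rotation at $s=1$ moves charge between cells, and it moves one boson across each cut. Hence $C=1$, and Theorem 2 holds with this value.

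The whole cycle conserves each species and is symmetric under their exchange. Suppose that a finite-range deformation preserving these symmetries and (P) led to uniformly gapped rings. Factor the twist by species as $Z_\ell=Z_\ell^\uparrow Z_\ell^\downarrow$. By Eq. (7) and the gap, the ring ground state would be an approximate eigenvector of both factors for large $\ell$. Their expectations are equal by symmetry, so $\langle Z_\ell\rangle\approx\langle Z_\ell^\uparrow\rangle^2$ would have an even winding number. That winding number is $C=1$ by Appendix C, a contradiction.

## V. Conclusion

We proved the bulk-edge correspondence for every cycle on a density plateau with a unique pure bulk state. For a gapped bulk this is the relation $C_N+\sum_i\Delta P(t_i)=0$ observed in Ref. [6], now for all commensurate fillings, arbitrary edge terms and unbounded occupation. Without a gap, the polarization winding and the flow of the edge levels are still defined and still agree. The winding can then take values that symmetry forbids in gapped pumps.

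The results have three limits. We verified (P) only for the cycles of Sec. IV E; for the particular paths simulated in Ref. [6] it remains a hypothesis. The proof gives no rate of convergence in $M$. Finally, the results concern instantaneous ground states, as Eq. (1) does. Real-time transport through a neutral critical point also involves heating [14] and is a separate problem.

## Appendix A: Bound on the boson occupation

In class I, ground states exist because $\mathcal H_M\ge\frac U4\sum_jn_j^2-cM$. It suffices to treat a ground state $\Psi$ of definite particle number. Put $w_r=\max_j\langle n_j^r\rangle$. With $A=b_j^2$, the variational principle gives $\langle A^\dagger[\mathcal H_M,A]\rangle\ge0$. The contributions are as follows.

* The on-site terms give at most $-2U\langle n_j^3\rangle+c(1+w_2)$.
* The density interactions give $-2\sum_{i\ne j}V_{ij}\langle n_j(n_j-1)\tilde n_i\rangle\le cw_2$, since $V_{ij}\ge0$ and $\tilde n_i\ge-\bar n$.
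* Each hopping term gives at most $c\,\|b_j^2\Psi\|\,\|b_jb_{j\pm1}\Psi\|\le cw_2$.
* A bounded edge term $h$ whose support contains $j$ commutes with the number $N_h$ of particles in that support. Hence $\|Ah\Psi\|\le\|h\|\,\|N_h\Psi\|$, and it gives at most $cw_2$.

Thus $w_3\le c(1+w_2)\le c(1+w_3^{2/3})$, which bounds $w_3$ by a constant $\kappa$. The same argument applies to twisted rings.

## Appendix B: Proof of Lemma 3

We use the Fawzi–Renner theorem [17]. For a state $\rho_{ABG}$ on separable Hilbert spaces, there is a channel $\mathcal R$ from $B$ to $BG$ with

$$\|\rho_{ABG}-\mathcal R(\rho_{AB})\|_1\le2\sqrt{I(A\!:\!G|B)},\qquad I(A\!:\!G|B)=S(A|B)-S(A|BG).$$

**Reconstructing the middle.** Fix $t_0$ and an integer $m$. Place consecutive intervals $A_1,B_1,G,B_2,A_2$ symmetrically around the cut $x$, with $|A_i|=m$ and $|B_i|=n\ge m$. Put $A=A_1A_2$, $B=B_1B_2$ and $W=B_1GB_2$.

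Let $S_n$ be the entropy of $\omega_{t_0}$ on $n$ cells. It is finite because the mean occupation is finite. By strong subadditivity, $S_{n+1}-S_n$ decreases to a limit $s_\infty\ge0$. The same inequality gives

$$S(A|B)\le2(S_{n+m}-S_n),\qquad S(A|BG)\ge2ms_\infty .$$

Hence $I(A\!:\!G|B)\to0$ as $n\to\infty$, uniformly in $|G|$.

Choose $n$ large, and then $|G|$ large. A pure state is clustering [19], so $\omega_{t_0}$ on $AB$ is then close to the product of its restrictions to $A_1B_1$ and $B_2A_2$. This closeness holds in trace norm by compactness of $\mathcal S$.

Take the product of $\sigma_1$ to the left of $G$ and $\sigma_2$ to its right. For large $k$ and $t$ near $t_0$, this state is close to $\omega_{t_0}$ on $AB$. Apply the recovery channel of $\omega_{t_0}$, and call the result $\tau$. It equals $\sigma_1\otimes\sigma_2$ outside $W$. For any prescribed $\eta>0$, the choices above can be made so that $\|\tau-\omega_t\|_1\le\eta$ on $AW$.

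**Making the middle exact.** We use an operator due to Datta and Renner [22]. Let $\rho=\tau|_W$ and $\varrho=\omega_t|_W$. Let $\xi$ be the positive part of $\rho-\varrho$, so that $\rho\le\varrho+\xi$ and ${\rm Tr}\,\xi\le\eta$. The operator $\Gamma=\varrho^{1/2}(\varrho+\xi)^{-1/2}$ extends to a contraction and satisfies $\Gamma\rho\Gamma^\dagger\le\varrho$. Operator monotonicity of the square root gives

$${\rm Re\,Tr}\,(1-\Gamma)\rho\le{\rm Re\,Tr}\,(1-\Gamma)(\varrho+\xi)=1+{\rm Tr}\,\xi-{\rm Tr}\,\varrho^{1/2}(\varrho+\xi)^{1/2}\le\eta .$$

It follows that $\|\tau-\Gamma\tau\Gamma^\dagger\|\le2\sqrt{2\eta}$, and that the lost weight $w=1-{\rm Tr}\,\Gamma\rho\Gamma^\dagger$ is at most $2\eta$.

Let $\alpha$ be the restriction of $\tau-\Gamma\tau\Gamma^\dagger$ to the outside of $W$, and let $\beta=\varrho-\Gamma\rho\Gamma^\dagger$. Both are positive with weight $w$. Set

$$\sigma=\Gamma\tau\Gamma^\dagger+w^{-1}\alpha\otimes\beta,$$

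omitting the last term if $w=0$. The restrictions of $\sigma$ to the left of $W$, to $W$, and to the right of $W$ are exactly $\sigma_1$, $\omega_t$ and $\sigma_2$. In particular, $\sigma$ is admissible and $\mathcal E_W(\sigma)=0$.

**Energy.** For small $\eta$, the two end cuts of $W$ are $m$-regular for $\sigma$. For large $k$ they are also $m$-regular for $\sigma_1$ and $\sigma_2$, and the energies $\mathcal E$ of the two halves of $W$ in these states are below $1/m$. Equation (5) then gives Eq. (6) with an error $o_m$.

Finitely many neighborhoods of points $t_0$ cover the cycle, so one threshold on $k$ works for all $t$. Since $m$ is arbitrary, the lemma follows. ∎

## Appendix C: Equality with the Chern number

This is the familiar relation between the twist operator and the Berry phase [11,15], in the form needed here.

In general, the twist conjugates each term crossing the cut between cells $M$ and 1 by $e^{-i\theta Q'}$, where $Q'$ is the charge of its support to the left of that cut. Call the resulting grand canonical ring Hamiltonian $H(\theta)$ and its ground energy $E(\theta)$. Put $Y=\sum_{y=1}^{\ell-1}(1-y/\ell)Q_y$. Then $\tilde H(\theta)=e^{-i\theta Y}H(\theta)e^{i\theta Y}$ obeys Eq. (7), so

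$$E(\theta+\alpha)+E(\theta-\alpha)\le2E(\theta)+c\alpha^2/\ell .$$

Applying this at a minimum of the periodic function $E$ shows that $E$ varies by at most $c/\ell$. Any ground state $\tilde\Psi$ of $\tilde H(\theta)$, $0\le\theta\le2\pi$, therefore satisfies

$$\langle\tilde\Psi|H(0)|\tilde\Psi\rangle\le2E(\theta)-E(2\theta)+c/\ell\le E(0)+c'/\ell .$$

For large $\ell$, the gap gives $|\langle\Psi(0,t)|\tilde\Psi\rangle|^2\ge1-c'/(\gamma\ell)>0$. No ground state is orthogonal to $\Psi(0,t)$, so the ground state is unique for every $\theta$.

Choose $\Psi(0,t)$ periodic in $t$, make the overlap positive, and put $\Psi(\theta,t)=e^{i\theta Y}\tilde\Psi$. Since $\tilde H(2\pi)=Z_\ell H(0)Z_\ell^\dagger$,

$$\Psi(2\pi,t)=e^{-i\chi(t)}\Psi(0,t),\qquad \chi(t)=\arg\langle\Psi(0,t)|Z_\ell|\Psi(0,t)\rangle .$$

Thus $C_N=[\chi(T)-\chi(0)]/2\pi$.

As $M\to\infty$, every limit of the untwisted ring ground states, along any convergent sequence of times, is a translation-invariant minimizer. By (P), $\langle Z_\ell\rangle\to\omega_t(Z_\ell)$ uniformly in $t$. For large $\ell$ the latter is uniformly close to $e^{2\pi ip(t)}$, so the winding numbers agree. ∎

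## Appendix D: Assumption (P) for the two-species chain

Measure each $n_j$, and replace the site by $|{\uparrow}\rangle$ if $n_j\ne1$. This leaves the exchange energy in Eq. (18) unchanged and gains at least $u-|\mu|$ per replacement. Minimizers therefore have $n_j=1$ and are states of the dimerized XX chain.

The Jordan–Wigner transformation identifies the spin operators that conserve the parity of the number of up spins with the even fermion operators. The bands $\pm|1-s+se^{ik}|$ vanish at no more than one momentum. A translation-invariant minimizer must therefore have the lower-band projection $\Pi$ as its one-particle density matrix. It then agrees with the Fermi sea on all even operators.

Let $\sigma$ be any state with this even part. The symbol of $\Pi$ has bounded variation, so $|\Pi_{ij}|\le c/(1+|i-j|)$. Let $f_j$ equal 1 for $|j|\le n$ and decrease linearly in $\log|j|$ to 0 at $|j|=n^2$. Then $X=\sum_jf_jS_j^z$ has variance

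$$\tfrac12\sum_{i,j}|f_i-f_j|^2|\Pi_{ij}|^2=O(1/\log n).$$

If a local operator $O$ changes the total $S^z$ by $m\ne0$, then $m\,\sigma(O)=\sigma([X,O])\to0$ by the Cauchy–Schwarz inequality. So $\sigma$ vanishes on odd operators, and it is unique.

The Fermi sea is pure on the even algebra. Both components of any convex decomposition of $\sigma$ therefore have the same even part, and hence equal $\sigma$. Thus $\sigma$ is pure. ∎

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983); Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[2] M. Lohse *et al.*, Nat. Phys. **12**, 350 (2016); S. Nakajima *et al.*, Nat. Phys. **12**, 296 (2016).

[3] E. Berg, M. Levin, and E. Altman, Phys. Rev. Lett. **106**, 110405 (2011).

[4] Y. Hatsugai and T. Fukui, Phys. Rev. B **94**, 041102(R) (2016).

[5] D. Vanderbilt and R. D. King-Smith, Phys. Rev. B **48**, 4442 (1993).

[6] Y. Kuno and Y. Hatsugai, *Topological pump and bulk-edge-correspondence in an extended Bose-Hubbard model* (2021).

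[7] Y. Kuno and Y. Hatsugai, arXiv:2007.11215; arXiv:2102.09325.

[8] M. Nakagawa, T. Yoshida, R. Peters, and N. Kawakami, Phys. Rev. B **98**, 115147 (2018); Y.-F. Yang, Z.-R. Tian, C. Cheng, and H.-G. Luo, arXiv:2605.23769.

[9] P.-S. Hsin, A. Kapustin, and R. Thorngren, Phys. Rev. B **102**, 245113 (2020); X. Wen *et al.*, arXiv:2112.07748; M. Pletyukhov *et al.*, arXiv:2004.00463.

[10] A. Kapustin and N. Sopenko, arXiv:2006.14151; S. Bachmann, W. De Roeck, M. Fraas, and T. Jappens, arXiv:2204.03763.

[11] H. Tasaki, arXiv:2111.07335.

[12] L. Stenzel *et al.*, arXiv:1903.06108; E. Bertok, F. Heidrich-Meisner, and A. A. Aligia, Phys. Rev. B **106**, 045141 (2022).

[13] K. Viebahn *et al.*, Phys. Rev. X **14**, 021049 (2024).

[14] A. Kumar, U. F. P. Seifert, E. Berg, and A. Rosch, arXiv:2607.27321.

[15] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961); I. Affleck and E. H. Lieb, Lett. Math. Phys. **12**, 57 (1986); R. Resta, Phys. Rev. Lett. **80**, 1800 (1998).

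[16] M. Aizenman, S. Goldstein, and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001).

[17] O. Fawzi and R. Renner, Commun. Math. Phys. **340**, 575 (2015); D. Sutter, O. Fawzi, and R. Renner, arXiv:1504.07251.

[18] I. H. Kim, arXiv:1609.08579.

[19] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer), Secs. 2.6 and 6.2; O. Bratteli, A. Kishimoto, and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).

[20] H. Araki and T. Matsui, Commun. Math. Phys. **101**, 213 (1985).

[21] P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[22] N. Datta and R. Renner, IEEE Trans. Inf. Theory **55**, 2807 (2009).
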